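\documentclass[11pt,a4paper]{article}
\usepackage{times,amsmath,amssymb,amsfonts}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\YY}{{\mathbb Y}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newenvironment{proof}{\par\noindent{\em Proof.} }{\hfill$\Box$\par\medskip}

\title{A direct Galerkin proof of existence up to collision \\
for a solid in a viscous fluid with slip}
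\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a rigid body moving in an incompressible viscous fluid that fills a bounded three-dimensional cavity, with Navier conditions on the body and on the wall. G\'erard-Varet and Hillairet proved that this system has weak solutions of Leray type up to collision. We give a short proof of their theorem, based on one sequence of ordinary differential equations and one passage to the limit. The trial functions depend on the position of the body, and satisfy the rigidity and impermeability constraints exactly. A small artificial mass makes up for their lack of linear independence. There is no penalization of the constraints, no boundary layer, no fixed point on the geometry and no restart in time. The proof applies to Lipschitz domains, whereas the original one was given for $C^{1,1}$ domains.
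\end{abstract}

\section{Introduction}

This paper deals with the motion of a homogeneous rigid body in a viscous incompressible fluid. Both are contained in a bounded cavity $\Omega\subset\R^3$. At time $t$, the body occupies a domain $S(t)$, and the fluid fills $F(t):=\Omega\setminus\overline{S(t)}$. The fluid has density $\rho_F$ and viscosity $\mu_F$. Its velocity $u_F$ and pressure $p_F$ solve
\begin{equation}\label{NS}
\rho_F(\pa_t u_F+u_F\cdot\na u_F)-\mu_F\Delta u_F=-\na p_F-\rho_F\,g,\qquad \dive u_F=0\qquad\mbox{in } F(t),
\end{equation}
where the constant vector $-g$ is the acceleration of gravity. The body has density $\rho_S$, mass $m_S$, center of mass $x_S(t)$ and inertia matrix $J_S(t)$. Its velocity field $u_S=U_S+\omega_S\times(x-x_S)$ obeys Newton's laws
\begin{equation}\label{newton}
m_S\frac{d}{dt}U_S=-\int_{\pa S(t)}\Sigma_F\nu-m_S\,g,\qquad
\frac{d}{dt}(J_S\,\omega_S)=-\int_{\pa S(t)}(x-x_S)\times\Sigma_F\nu .
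\end{equation}
Here $\Sigma_F=2\mu_FD(u_F)-p_FI$, $D$ is the symmetric gradient, and $\nu$ is the unit normal pointing out of the fluid. The system is closed by Navier conditions, with coefficients $\beta_S,\beta_\Omega>0$:
\begin{equation}\label{slip}
\left\{
\begin{aligned}
(u_F-u_S)\cdot\nu&=0, &\quad (u_F-u_S)\times\nu&=-2\beta_S\,(\Sigma_F\nu)\times\nu &\quad&\mbox{on }\pa S(t),\\
u_F\cdot\nu&=0, & u_F\times\nu&=-2\beta_\Omega\,(\Sigma_F\nu)\times\nu &&\mbox{on }\pa\Omega .
\end{aligned}
\right.
\end{equation}

\medskip
The interest of \eqref{slip} comes from the contact problem. With no-slip conditions, a ball falling towards a flat wall does not reach it in finite time \cite{HiTa}. With Navier conditions on both surfaces, it can \cite{GHW}.

\medskip
Weak solutions of the no-slip problem were constructed up to collision in \cite{DE}, and globally in time in \cite{SST,Fe}. For \eqref{NS}-\eqref{newton}-\eqref{slip}, existence up to collision is due to G\'erard-Varet and Hillairet \cite{GH}. The obstacle is that the tangential velocity jumps across $\pa S(t)$. In \cite{GH}, this discontinuous field is obtained as a limit of $H^1(\Omega)$ solutions of penalized systems, at the price of a delicate analysis near the interface.

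\medskip
Several related models have been studied. Planas and Sueur \cite{PS} treat the case $\Omega=\R^3$. There, as in Serre's work on the no-slip problem \cite{Se}, the fluid domain is fixed in the frame of the body. Chemetov and Ne\v{c}asov\'a \cite{CN} obtain global solutions with slip on the body and no slip on the wall, through a two-parameter approximation by inhomogeneous fluids. Compressible fluids are considered in \cite{NRRS}, deformable solids in \cite{MR,CKS}, and uniqueness in two dimensions in \cite{Br}.

\medskip
{\em Our purpose is to show that the theorem of \cite{GH} follows from a direct Galerkin argument, close to that of Hopf \cite{Ho} for a fluid in a fixed domain.} We are not aware of an earlier proof of this kind for \eqref{NS}-\eqref{newton}-\eqref{slip} in a bounded cavity. No result on fluid-solid systems will be used.

\medskip
Section \ref{results} recalls the notion of weak solution, states the theorem and presents the scheme. The proof occupies the three remaining sections:
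\begin{itemize}
\item Section \ref{virtual} shows that our class of trial functions is large enough.
\item Section \ref{approx} solves the approximate equations, globally in time.
\item Section \ref{convergence} carries out the passage to the limit.
\end{itemize}

\section{Main result and ideas}\label{results}

\subsection{Weak solutions with slip conditions}

We use the notion of solution introduced in \cite{GH}. For an open set $\cO$, let $\cD_\sigma(\cO)$ be the space of smooth divergence-free fields with compact support in $\cO$. Let $L^2_\sigma(\cO)$ be its closure in $L^2(\cO)$, and $H^1_\sigma(\cO):=H^1(\cO)\cap L^2_\sigma(\cO)$. We write $\cD_\sigma(\overline\Omega)$ for the restrictions to $\Omega$ of the fields in $\cD_\sigma(\R^3)$. The space of rigid fields is
$$\cR:=\{x\mapsto V+\omega\times x,\quad V,\omega\in\R^3\},$$
with any fixed norm $|\cdot|$.

Given the domains $S(t)$, the space $\cT_T$ of test functions consists of those $\varphi\in C([0,T];L^2_\sigma(\Omega))$ that coincide for all $t$ with $\varphi_F(t)$ in $F(t)$ and with $\varphi_S(t)$ in $S(t)$, for some
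$$\varphi_F\in\cD([0,T);\cD_\sigma(\overline\Omega)),\qquad \varphi_S\in\cD([0,T);\cR).$$
The positive constants $\rho_F,\rho_S,\mu_F,\beta_S,\beta_\Omega$ and the vector $g$ are fixed throughout.

\begin{definition}\label{defweak}
A weak solution of \eqref{NS}-\eqref{newton}-\eqref{slip} on $[0,T)$, with data $S_0$, $u_{F,0}$, $u_{S,0}$, is a couple $(S,u)$ with the following properties.
\begin{itemize}
\item Each $S(t)$ is a subdomain of $\Omega$, and $(t,x)\mapsto 1_{S(t)}(x)$ belongs to $L^\infty((0,T)\times\Omega)$.
\item $u\in L^\infty(0,T;L^2_\sigma(\Omega))$, and $u=1_{F(t)}u_F+1_{S(t)}u_S$ for some $u_F\in L^2(0,T;H^1_\sigma(\Omega))$ and $u_S\in L^\infty(0,T;\cR)$.
\item For all $\varphi\in\cT_T$, with $\rho:=\rho_F1_{F(t)}+\rho_S1_{S(t)}$,
\begin{equation}\label{momentum}
\begin{aligned}
&-\int_0^T\!\!\int_{F(t)}\rho_F\bigl(u_F\cdot\pa_t\varphi_F+u_F\otimes u_F:\na\varphi_F\bigr)-\int_0^T\!\!\int_{S(t)}\rho_S\,u_S\cdot\pa_t\varphi_S\\
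&+\int_0^T\!\!\int_{F(t)}2\mu_FD(u_F):D(\varphi_F)+\frac1{2\beta_\Omega}\int_0^T\!\!\int_{\pa\Omega}(u_F\times\nu)\cdot(\varphi_F\times\nu)\\
&+\frac1{2\beta_S}\int_0^T\!\!\int_{\pa S(t)}((u_F-u_S)\times\nu)\cdot((\varphi_F-\varphi_S)\times\nu)\\
&=-\int_0^T\!\!\int_\Omega\rho\,g\cdot\varphi+\int_{\Omega\setminus S_0}\rho_F\,u_{F,0}\cdot\varphi_F(0)+\int_{S_0}\rho_S\,u_{S,0}\cdot\varphi_S(0).
\end{aligned}
\end{equation}
\item For all $\Psi\in\cD([0,T);\cD(\overline\Omega))$,
\begin{equation}\label{mass}
-\int_0^T\!\!\int_{S(t)}(\pa_t\Psi+u_S\cdot\na\Psi)=\int_{S_0}\Psi(0).
\end{equation}
\item For almost every $t\in(0,T)$,
\begin{equation}\label{energy}
\begin{aligned}
&\frac12\int_\Omega\rho|u|^2(t)+\int_0^t\!\!\int_{F(s)}2\mu_F|D(u_F)|^2\\
&+\frac1{2\beta_\Omega}\int_0^t\!\!\int_{\pa\Omega}|u_F\times\nu|^2+\frac1{2\beta_S}\int_0^t\!\!\int_{\pa S(s)}|(u_F-u_S)\times\nu|^2\\
&\le\frac12\int_{\Omega\setminus S_0}\rho_F|u_{F,0}|^2+\frac12\int_{S_0}\rho_S|u_{S,0}|^2-\int_0^t\!\!\int_\Omega\rho\,g\cdot u .
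\end{aligned}
\end{equation}
\end{itemize}
\end{definition}

Two details differ from the formulas displayed in the arXiv version of \cite{GH}. The convection term in \eqref{momentum} carries the sign given by integration by parts, as in the computation that precedes the definition there. Also, we keep the factor $\frac12$ in front of the initial energy, which makes \eqref{energy} stronger.

\subsection{Main result}

\begin{theorem}\label{main}{\bf (Existence up to collision)}

\smallskip\noindent
Let $\Omega$ and $S_0\Subset\Omega$ be bounded Lipschitz domains of $\R^3$. Assume that $u_{F,0}\in L^2_\sigma(\Omega)$ and $u_{S,0}\in\cR$ have the same normal component on $\pa S_0$. Then there are $T_*\in(0,\infty]$ and a couple $(S,u)$ defined on $[0,T_*)$, with $u\in L^\infty(0,T_*;L^2_\sigma(\Omega))$, which is a weak solution on $[0,T)$ for every $T<T_*$. Moreover, $S(t)\Subset\Omega$ for all $t<T_*$, and
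$$\mbox{either}\quad T_*=\infty,\qquad\mbox{or}\quad\lim_{t\to T_*^-}\dist(S(t),\pa\Omega)=0 .$$
\end{theorem}

For $C^{1,1}$ domains, this is Theorem 1 of \cite{GH}, with two points made explicit. First, the case $T_*=\infty$ must be allowed: if $g$ and the initial velocities vanish, nothing moves. Second, although \eqref{momentum}, \eqref{mass} and \eqref{energy} hold on the whole of $[0,T_*)$, the bound on $u_F$ in $L^2(0,T;H^1(\Omega))$ is asserted only for $T<T_*$. The proof in \cite{GH} gives the same, since its $H^1$ estimates depend on the distance to the wall and the collision time is reached by concatenation.

\medskip
Let us recall the steps of that proof. Rigidity is penalized. The penalized system is solved by a Galerkin method, which involves a nonlinear transport equation and Schauder's theorem. To remove the penalization, one builds three families of correctors near $\pa S(t)$: for the advecting field, for the test functions, and for a compactness argument in $H^s$, $s<1/3$, adapted from \cite{SST}. Finally, short-time solutions are glued together.

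The correctors are needed because the approximate velocity is neither rigid in the solid nor allowed to jump. {\em Our approximate velocities will be exactly rigid in the solid, and will slip along it.}

\subsection{Strategy of proof}\label{strategy}

{\em Positions.} Let $G$ be the group of rigid motions $q(y)=h+Ry$, with $h\in\R^3$, $R\in SO(3)$. It is a six-dimensional submanifold of the space of affine maps. Its tangent space at $q$ is $\{w\circ q,\ w\in\cR\}$, which we identify with $\cR$. We set
$$S_q:=q(S_0),\quad F_q:=\Omega\setminus\overline{S_q},\quad d(q):=\dist(S_q,\R^3\setminus\Omega),\quad Q:=\{q\in G,\ d(q)>0\}.$$
The function $d$ is continuous. The set $Q$ is open, has compact closure, and contains $\id$. Rigid motions act on vector fields by $q^*f:=R^{T}f\circ q$ and $q_*:=(q^*)^{-1}$.

\medskip\noindent
{\em Velocities.} We describe a velocity by a pair $v=(v_F,v_S)$, in one of the fixed Hilbert spaces
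$$\VV:=H^1_\sigma(\Omega)\times\cR\ \subset\ \HH:=L^2(\Omega)\times\cR .$$
For instance, $v_0:=(u_{F,0},u_{S,0})\in\HH$. When the solid is at $q\in Q$, the physical velocity and density are
$$[v]_q:=1_{F_q}v_F+1_{S_q}v_S,\qquad \rho_q:=\rho_F1_{F_q}+\rho_S1_{S_q}.$$
The constraints are encoded in the spaces
$$V_q:=\{v\in\VV,\ (v_F-v_S)\cdot\nu=0\mbox{ on }\pa S_q\},\qquad H_q:=\{f\in L^2_\sigma(\Omega),\ f\mbox{ is rigid in }S_q\}.$$
Inertia, convection and gravity are represented by
$$m_q(v,\varphi):=\int_\Omega\rho_q[v]_q\cdot[\varphi]_q,\quad b_q(v,\varphi):=\int_{F_q}\rho_F\,v_F\otimes v_F:\na\varphi_F,\quad \ell_q(\varphi):=-\int_\Omega\rho_q\,g\cdot[\varphi]_q .$$
The three dissipative terms add up to $a_q(v,\varphi):=(A_qv,A_q\varphi)_\YY$, where $\YY:=L^2(\Omega)\times L^2(\pa\Omega)\times L^2(\pa S_0)$ and
$$A_qv:=\Bigl(\sqrt{2\mu_F}\,1_{F_q}D(v_F),\ \ \frac{v_F\times\nu}{\sqrt{2\beta_\Omega}}\Big|_{\pa\Omega},\ \ \frac{q^*(v_F-v_S)\times\nu}{\sqrt{2\beta_S}}\Big|_{\pa S_0}\Bigr).$$
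For $v,\varphi\in\VV$ and $\varphi'\in\HH$, we put
$$\Lambda_q(v;\varphi,\varphi'):=m_q(v,\varphi')+b_q(v,\varphi)-a_q(v,\varphi)+\ell_q(\varphi),$$
which is linear in $(\varphi,\varphi')$. If $S(t)=S_{q(t)}$, equation \eqref{momentum} reads, in terms of the pairs $v=(u_F,u_S)$ and $\varphi=(\varphi_F,\varphi_S)$,
\begin{equation}\label{short}
-m_\id(v_0,\varphi(0))=\int_0^T\Lambda_q(v;\varphi,\dot\varphi)\,dt .
\end{equation}

\medskip\noindent
{\em Trial functions.} As the path of the solid is unknown, we use functions that are defined for all positions at once.

\begin{definition}
A virtual velocity is a continuous, compactly supported map $e:[0,\infty)\times Q\to\VV$, of class $C^1$ as a map into $\HH$, such that $e(t,q)\in V_q$ for all $(t,q)$.
\end{definition}
Virtual velocities form a vector space $\cE$, with norm
$$\|e\|_\cE:=\sup_{t,q}\bigl(\|e\|_\VV+\|\pa_te\|_\HH+\|\pa_qe\|_{{\mathcal L}(\cR,\HH)}\bigr).$$
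This space is separable, because $e\mapsto(e,\pa_te,\pa_qe)$ embeds it in the separable space $C_0([0,\infty)\times Q;\VV\times\HH^7)$. {\em We fix any dense sequence $(e_j)_{j\ge1}$ in $\cE$.}

\medskip\noindent
{\em The approximate problem.} For $n\ge1$, we look for $q^n(t)\in Q$ and $\alpha^n(t)\in\R^n$ such that:
\begin{description}
\item[a)] the velocity is $\displaystyle v^n:=\sum_{j=1}^n\alpha^n_j\varphi^n_j$, where $\varphi^n_j(t):=e_j(t,q^n(t))$;
\item[b)] the solid follows this velocity: $\dot q^n=v^n_S\circ q^n$, $\ q^n(0)=\id$;
\item[c)] the momenta $p^n_j:=\frac1n\alpha^n_j+m_{q^n}(v^n,\varphi^n_j)$, $1\le j\le n$, satisfy
$$\dot p^n_j=\Lambda_{q^n}(v^n;\varphi^n_j,\dot\varphi^n_j),\qquad p^n_j(0)=m_\id(v_0,e_j(0,\id)).$$
\end{description}

Four features of this scheme keep the proof short.
\begin{enumerate}
\item The artificial mass $\frac1n$ makes the mass matrix invertible, whether or not the $e_j(t,q)$ are independent. Thus we need no basis of $V_q$ depending regularly on $q$, and no diffeomorphism between fluid domains. The energy will control $\frac1n|\alpha^n|^2$, so that $\frac1n\alpha^n\to0$.
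\item Since $v^n(t)\in V_{q^n(t)}$, the energy identity holds with the true convection term.
\item Since the $e_j$ have compact support, the approximate solid never reaches the wall. The approximations are global, and $T_*$ is read off from the limit path.
\item Every test function along the limit path is {\em exactly} of the form $e(t,q(t))$, with $e\in\cE$. This is Proposition \ref{test}, whose proof comes down to an orthogonal projection.
\end{enumerate}

Several ingredients have precedents. Without the term $\frac1n\alpha^n$, system {\bf a)}-{\bf c)} is the Lagrange-d'Alembert principle in quasi-velocities. Galerkin functions that follow a moving boundary are used for elastic shells by Lengeler and R\r{u}\v{z}i\v{c}ka \cite{LR}, whose framework is extended to slip in \cite{MR}. In \cite{LR}, a basis is carried along a prescribed motion by a Piola transform, and a fixed point restores the coupling. Adding a multiple of the identity to a degenerate Gram matrix is Tikhonov's regularization; see \cite{FLLN} for its use in the numerical approximation of evolution equations. Our compactness argument follows the pattern of \cite{Ho}; see \cite{RT} for an abstract version in fixed spaces. Finally, the description of a velocity by two fields defined on all of $\Omega$, and the extension of the fluid velocity into the solid, are taken from \cite{GH}.

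\medskip
Besides the theorems of Peano, Ascoli, Sobolev and Rellich and the trace theorem, we use three classical facts about a bounded open set $\cO$ with Lipschitz boundary.
\begin{description}
\item[(F1)] A field of $L^2(\cO)$ belongs to $L^2_\sigma(\cO)$ if and only if its extension by zero is divergence-free in $\R^3$ \cite[Chapter I, Theorem 1.4]{Te}.
\item[(F2)] Korn's inequality: $\|f\|_{H^1(\cO)}\le C(\|f\|_{L^2(\cO)}+\|D(f)\|_{L^2(\cO)})$ for all $f\in H^1(\cO)$ \cite{Ni}.
\item[(F3)] If $\cO$ is connected, there is a bounded linear operator which maps each $\gamma\in H^{1/2}(\pa\cO)$ with $\int_{\pa\cO}\gamma\cdot\nu=0$ to a divergence-free field of $H^1(\cO)$ with trace $\gamma$ \cite[Chapter I, Lemma 2.2]{GR}.
\end{description}
By (F1), $[v]_q\in H_q$ whenever $v\in V_q$.

\section{Virtual velocities}\label{virtual}

\subsection{Dependence on the position}

We first collect some elementary facts. If $q^n\to q$ in $G$, then $1_{S_{q^n}}\to1_{S_q}$ outside $\pa S_q$, hence almost everywhere. The operators $q_*$ and $q^*$ commute with $\curl$ and preserve the divergence-free condition. They are isometries of $L^2(\R^3)$ and of $H^1(\R^3)$, strongly continuous with respect to $q$. Moreover,
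\begin{equation}\label{C1}
(q,f)\mapsto q_*f\quad\mbox{is of class $C^1$ from }G\times H^1(\R^3)\mbox{ to }L^2(\Omega).
\end{equation}
Indeed, for $f\in\cD(\R^3)$, the derivative with respect to $q$ in the direction $w\in\cR$ is $(q_*f\cdot\na)w-(w\cdot\na)q_*f$. This expression is continuous from $G\times H^1(\R^3)$ to $L^2(\Omega)$, and \eqref{C1} follows by density.

Consequently, $m$, $A$ and $\Lambda$ are jointly continuous in all their arguments, including $q\in Q$. Using the trace theorem in $\Omega$ and in $S_0$, together with
\begin{equation}\label{interp}
\|f\|_{L^4}\le\|f\|_{L^2}^{1/4}\|f\|_{L^6}^{3/4},
\end{equation}
we also find, with $C$ independent of $q\in Q$,
\begin{equation}\label{boundL}
|\Lambda_q(v;\varphi,\varphi')|\le C\Bigl(1+\|v\|_\VV+\|[v]_q\|_{L^2(\Omega)}^{1/2}\|v\|_\VV^{3/2}\Bigr)\bigl(\|\varphi\|_\VV+\|\varphi'\|_\HH\bigr).
\end{equation}
Finally, as $\cR$ has finite dimension and $\overline Q$ is compact,
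\begin{equation}\label{rigid}
|v_S|^2\le C\,m_q(v,v),\qquad q\in Q,\quad v\in\HH .
\end{equation}

For $\delta>0$, we write $\cO_\delta:=\{x,\ \dist(x,S_0)<\delta\}$, and we fix $\zeta_\delta\in\cD(\cO_\delta)$ equal to $1$ near $\overline{S_0}$. Note that $q(\cO_\delta)\subset\Omega$ when $d(q)>\delta$. We shall localize divergence-free fields in the usual way, by truncating a vector potential. For a rigid field $w=V+\omega\times x$, we have
$$w=\curl\psi_w,\qquad\psi_w:=\tfrac12\bigl(V\times x-|x|^2\omega\bigr).$$

\subsection{Density at a given position}

The next lemma will give compactness in time.

\begin{lemma}\label{dense}
For all $t\ge0$ and $q\in Q$, the fields $[e_j(t,q)]_q$, $j\ge1$, are dense in $H_q$ for the $L^2$ norm.
\end{lemma}
\begin{proof}
Let $f\in H_q$, with $f=w\in\cR$ in $S_q$. Take $\zeta\in\cD(\Omega)$ equal to $1$ near $\overline{S_q}$, and set $f_1:=\curl(\zeta\psi_w)$. The field $f-f_1$ belongs to $L^2_\sigma(\Omega)$ and vanishes in $S_q$. By (F1), it belongs to $L^2_\sigma(F_q)$. Hence $f$ is a limit in $L^2(\Omega)$ of fields $f_1+f_2$ with $f_2\in\cD_\sigma(F_q)$.

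Such a field equals $w$ in a neighborhood of $\overline{S_q}$, so the pair $(f_1+f_2,w)$ belongs to $V_r$ for all $r$ close to $q$. We multiply this pair by a smooth function of time and position, with small support and equal to $1$ at $(t,q)$. This gives $e\in\cE$ with $[e(t,q)]_q=f_1+f_2$. We conclude by the density of $(e_j)$ in $\cE$.
\end{proof}

\subsection{Extension of the test functions}

\begin{proposition}\label{test}{\bf (Test functions are virtual velocities)}

\smallskip\noindent
Let $T<\infty$, $q\in C([0,T];Q)$ and $S(t)=S_{q(t)}$. For every $\varphi\in\cT_T$, there is $e\in\cE$ such that
$$e(t,q(t))=(\varphi_F(t),\varphi_S(t))\quad\mbox{for all }t\in[0,T].$$
\end{proposition}
\begin{proof}
We extend $\varphi_F$ and $\varphi_S$ by zero for $t\ge T$. Since $\varphi(t)\in L^2_\sigma(\Omega)$, the pair $(\varphi_F(t),\varphi_S(t))$ belongs to $V_{q(t)}$ for $t\le T$. At another position $r$, its normal component may jump across $\pa S_r$. We remove this jump by a correction that vanishes when $r=q(t)$.

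\medskip
{\em Step 1. Localization near the solid.} By (F1), the field $1_\Omega\varphi_F(t)$ is divergence-free in $\R^3$. Therefore
$$\psi(t):=\curl\Bigl(\frac1{4\pi|x|}*\bigl(1_\Omega\varphi_F(t)\bigr)\Bigr)-\psi_{\varphi_S(t)}$$
satisfies $\curl\psi=\varphi_F-\varphi_S$ in $\Omega$. It is smooth in $[0,\infty)\times\Omega$, because $\varphi_F$ is smooth and the kernel is smooth away from the origin. Fix $0<\delta<\min_{[0,T]}d(q(t))$, and let $W$ be the closure of $\cD_\sigma(\cO_\delta)$ in $H^1(\R^3)$. For $d(r)>\delta$, set
$$z(t,r):=\curl\bigl(\zeta_\delta\,r^*\psi(t)\bigr).$$
This is a smooth function of $(t,r)$ with values in $W$, and
\begin{equation}\label{z}
z(t,r)=r^*(\varphi_F(t)-\varphi_S(t))\quad\mbox{near }\overline{S_0}.
\end{equation}

{\em Step 2. Projection.} The space $W_0:=\{f\in W,\ f\cdot\nu=0\mbox{ on }\pa S_0\}$ is closed in $W$. Let $\Pi$ be the orthogonal projection of $W$ onto $W_0^\perp$. Let $\theta$ be a smooth function on $G$, compactly supported in $\{d>\delta\}$ and equal to $1$ on $q([0,T])$. We define
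$$e(t,r):=\theta(r)\,\bigl(\varphi_F(t)-r_*\Pi z(t,r),\ \varphi_S(t)\bigr).$$
For $d(r)>\delta$, the operator $r_*$ maps $W$ into $H^1_\sigma(\Omega)$. So $e$ is continuous with values in $\VV$, and has compact support. By \eqref{C1}, it is $C^1$ with values in $\HH$. By \eqref{z},
$$r^*(e_F-e_S)=\theta(r)\,(z-\Pi z)\quad\mbox{near }\overline{S_0}.$$
As $z-\Pi z\in W_0$, we get $e(t,r)\in V_r$. Thus $e\in\cE$. For $r=q(t)$, \eqref{z} shows that $z(t,r)\in W_0$, so that $\Pi z(t,r)=0$ and $e(t,r)=(\varphi_F(t),\varphi_S(t))$.
\end{proof}

\section{Approximation}\label{approx}

\subsection{Derivative of the kinetic energy}

\begin{lemma}\label{reynolds}
Let $I$ be an interval, $q\in C^1(I;Q)$ and $v,\varphi\in C(I;\VV)\cap C^1(I;\HH)$. Then $m_q(v,\varphi)\in C^1(I)$. If moreover $v(t)\in V_{q(t)}$ and $\dot q=v_S\circ q$ on $I$, then
\begin{equation}\label{kinetic}
\frac12\frac d{dt}m_q(v,v)=m_q(v,\dot v)+b_q(v,v).
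\end{equation}
\end{lemma}
\begin{proof}
Write $\dot q=w\circ q$, with $w\in C(I;\cR)$. For $f\in W^{1,1}(\Omega)$, the function $s\mapsto\int_{S_{q(s)}}f$ is a primitive of $s\mapsto\int_{S_{q(s)}}w(s)\cdot\na f$. This follows from the change of variables $x=q(s)(y)$ when $f$ is smooth, and by density in general. Hence, if $f\in C(I;W^{1,1}(\Omega))\cap C^1(I;L^1(\Omega))$, the function $(t,s)\mapsto\int_{S_{q(s)}}f(t)$ has continuous partial derivatives, and
$$\frac d{dt}\int_{S_q}f=\int_{S_q}(\pa_tf+w\cdot\na f).$$
We take $f:=\rho_S\,v_S\cdot\varphi_S-\rho_F\,v_F\cdot\varphi_F$. As $m_q(v,\varphi)=\int_\Omega\rho_F\,v_F\cdot\varphi_F+\int_{S_q}f$, this function is $C^1$, and
$$\frac d{dt}m_q(v,\varphi)=m_q(\dot v,\varphi)+m_q(v,\dot\varphi)+\int_{S_q}w\cdot\na f .$$
Now let $\varphi=v\in V_q$ and $w=v_S$. Since $\na v_S$ is skew-symmetric, $v_S\cdot\na|v_S|^2=0$. Furthermore, $v_F\cdot\nu$ equals $v_S\cdot\nu$ on $\pa S_q$ and vanishes on $\pa\Omega$. The divergence theorem in $S_q$, then in $F_q$, gives
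$$-\int_{S_q}v_S\cdot\na|v_F|^2=\int_{\pa S_q}(v_S\cdot\nu)|v_F|^2=\int_{\pa F_q}(v_F\cdot\nu)|v_F|^2=2\int_{F_q}v_F\otimes v_F:\na v_F .$$
It applies because $|v_F|^2v_S$ and $|v_F|^2v_F$ belong to $W^{1,1}(\Omega)$. Thus $\int_{S_q}w\cdot\na f=2b_q(v,v)$, which is \eqref{kinetic}.
\end{proof}

\subsection{Galerkin approximation}

\begin{proposition}\label{galerkin}{\bf (Global approximate solutions)}

\smallskip\noindent
For each $n$, system {\bf a)}-{\bf c)} has a solution $(q^n,\alpha^n)\in C^1([0,\infty);Q\times\R^n)$. For all $t\ge0$,
\begin{equation}\label{energyn}
\frac{|\alpha^n(t)|^2}{2n}+\frac12m_{q^n}(v^n,v^n)(t)+\int_0^ta_{q^n}(v^n,v^n)\ \le\ \frac12m_\id(v_0,v_0)+\int_0^t\ell_{q^n}(v^n)\ \le\ C,
\end{equation}
where $C$ depends neither on $n$ nor on $t$.
\end{proposition}
\begin{proof}
We drop the superscript $n$.

\medskip
{\em Step 1. Local existence.} The Gram matrix $M(t,q):=\bigl(m_q(e_i(t,q),e_j(t,q))\bigr)_{i,j\le n}$ is continuous, symmetric and nonnegative. The definition of the momenta therefore amounts to
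\begin{equation}\label{alpha}
\alpha=\bigl(\tfrac1nI+M(t,q)\bigr)^{-1}p .
\end{equation}
Thus $v\in\VV$ is a continuous function of $(t,q,p)$. So is $\dot\varphi_j\in\HH$, which by {\bf b)} is given by
\begin{equation}\label{chain}
\dot\varphi_j=\pa_te_j(t,q)+\pa_qe_j(t,q)\,v_S .
\end{equation}
Hence {\bf b)}-{\bf c)} is an ordinary differential equation for $(q,p)$ on the manifold $Q\times\R^n$, with continuous right-hand side. Peano's theorem provides a maximal $C^1$ solution. By Lemma \ref{reynolds}, $t\mapsto M(t,q(t))$ is $C^1$. So $\alpha$ is $C^1$, and $v$ is continuous in $\VV$ and $C^1$ in $\HH$.

\medskip
{\em Step 2. Energy.} Let $E:=\alpha\cdot p=\frac1n|\alpha|^2+m_q(v,v)$. From {\bf c)} and $\dot v=\sum_j(\dot\alpha_j\varphi_j+\alpha_j\dot\varphi_j)$, we obtain
$$\dot E=\dot\alpha\cdot p+\alpha\cdot\dot p=\Bigl(\frac1n\,\alpha\cdot\dot\alpha+m_q(v,\dot v)+b_q(v,v)\Bigr)-a_q(v,v)+\ell_q(v).$$
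By \eqref{kinetic}, the parenthesis equals $\frac12\dot E$. Therefore
$$\tfrac12\dot E+a_q(v,v)=\ell_q(v).$$
At the initial time, $E(0)=m_\id(v_0,v(0))\le m_\id(v_0,v_0)^{1/2}E(0)^{1/2}$. This proves the first inequality in \eqref{energyn}. For the second one, we note that $\int_\Omega g\cdot[v]_q=0$, as $[v]_q\in L^2_\sigma(\Omega)$. It follows that
$$\ell_q(v)=(\rho_F-\rho_S)\int_{S_q}g\cdot v_S=(\rho_F-\rho_S)\frac d{dt}\int_{S_q}g\cdot x\,dx,$$
and the last integral is bounded because $S_q\subset\Omega$.

\medskip
{\em Step 3. Global existence.} Choose a compact set $K\subset Q$, containing $\id$, such that $e_1,\dots,e_n$ vanish for $q\notin K$. As $\dot q=0$ whenever $q\notin K$, the path cannot leave $K$. By \eqref{energyn}, $\alpha$ is bounded, and so is $p$ by \eqref{alpha}. The maximal solution remains in a compact subset of $Q\times\R^n$, hence is global.
\end{proof}

\section{Convergence}\label{convergence}

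We now let $n\to\infty$. Subsequences are not relabeled.

\subsection{Convergence of the solid motion. Collision time}

By \eqref{rigid} and \eqref{energyn}, $(v^n_S)$ is bounded in $L^\infty(0,\infty;\cR)$. By {\bf b)}, the paths $q^n$ are uniformly Lipschitz. Up to a subsequence,
$$v^n_S\to u_S\ \mbox{ weakly * in }L^\infty(0,\infty;\cR),\qquad q^n\to q\ \mbox{ locally uniformly on }[0,\infty).$$
The integral form of {\bf b)} passes to the limit, so that $\dot q=u_S\circ q$ almost everywhere and $q(0)=\id$. We define
$$S(t):=S_{q(t)},\qquad T_*:=\inf\{t\ge0,\ d(q(t))=0\}\in(0,\infty].$$
For $t<T_*$, we have $S(t)\Subset\Omega$ and $\dist(S(t),\pa\Omega)=d(q(t))$. If $T_*$ is finite, this distance tends to $0$ as $t\to T_*^-$. Equation \eqref{mass} is obtained by integrating the derivative of the Lipschitz function $t\mapsto\int_{S_0}\Psi(t,q(t)(y))\,dy$.

{\em From now on, $T$ is an arbitrary time in $(0,T_*)$.} By uniform convergence, there is $\delta>0$ such that
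\begin{equation}\label{far}
d(q^n(t))>\delta\quad\mbox{for all }t\in[0,T]\mbox{ and all large }n .
\end{equation}

\subsection{A priori bounds on the velocity}

The energy does not control $v^n_F$ inside the solid. These values play no role in $m$, $a$, $b$ or $\ell$, so we may replace them. Let $L$ be the operator given by (F3) for $\cO=S_0$. For $q\in Q$ and $v\in V_q$, the field $q^*v_F$ is divergence-free in $S_0$, hence has zero flux through $\pa S_0$. We define $\hat v:=(\hat v_F,v_S)$ by
$$\hat v_F:=v_F\ \mbox{ in }F_q,\qquad \hat v_F:=q_*L\bigl(q^*v_F|_{\pa S_0}\bigr)\ \mbox{ in }S_q .$$
The difference $q^*(\hat v_F-v_F)$ is a divergence-free element of $H^1_0(S_0)$, which depends continuously on $(q,v)$. So $\hat v$ belongs to $V_q$ and depends continuously on $(q,v)$. Clearly,
\begin{equation}\label{same}
[\hat v]_q=[v]_q,\qquad A_q\hat v=A_qv,\qquad\Lambda_q(\hat v;\cdot,\cdot)=\Lambda_q(v;\cdot,\cdot).
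\end{equation}

\begin{lemma}\label{korn}
If $d(q)>\delta$ and $v\in V_q$, then $\|\hat v\|_\VV^2\le C_\delta\bigl(m_q(v,v)+a_q(v,v)\bigr)$.
\end{lemma}
\begin{proof}
Split $v_F=f_1+f_2$, with $f_2:=(\zeta_\delta\circ q^{-1})\,v_F$. The field $f_1$ vanishes in $S_q$. The field $f_2$ has compact support in $\Omega$, and we extend it by zero. Let $B$ be an open ball containing $\overline{\cO_\delta}$. Applying (F2) in the two fixed sets $\Omega$ and $B\setminus\overline{S_0}$, we get
$$\|f_1\|_{H^1(\Omega)}+\|q^*f_2\|_{H^1(B\setminus\overline{S_0})}\le C_\delta\bigl(\|v_F\|_{L^2(F_q)}+\|D(v_F)\|_{L^2(F_q)}\bigr).$$
The left-hand side controls $\|v_F\|_{H^1(F_q)}$. It also controls the trace $q^*v_F|_{\pa S_0}=q^*f_2|_{\pa S_0}$ in $H^{1/2}(\pa S_0)$, hence $\|\hat v_F\|_{H^1(S_q)}$. The rigid part is bounded by \eqref{rigid}.
\end{proof}

By \eqref{energyn}, \eqref{far} and the lemma, $(\hat v^n)$ is bounded in $L^2(0,T;\VV)$. A diagonal extraction yields $u_F$ such that, for all $T<T_*$,
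\begin{equation}\label{weakv}
\hat v^n\to v:=(u_F,u_S)\quad\mbox{weakly in }L^2(0,T;\VV).
\end{equation}
We introduce the physical velocities
$$u^n:=[v^n]_{q^n}=[\hat v^n]_{q^n},\qquad u:=[v]_q .$$
The sequence $(u^n)$ is bounded in $L^\infty(0,\infty;L^2_\sigma(\Omega))$ and in $L^2(0,T;L^6(\Omega))$. The indicator functions of the solids converge almost everywhere, so \eqref{weakv} implies that $u^n\to u$ weakly in $L^2((0,T)\times\Omega)$. In particular $u\in L^\infty(0,T_*;L^2_\sigma(\Omega))$, and $(S,u)$ has the regularity required by Definition \ref{defweak}. It remains to prove \eqref{momentum} and \eqref{energy}.

\subsection{Strong convergence of $(u^n)$}

\begin{proposition}\label{strong}
Up to a subsequence, and after changing $u$ on a null set of times,
\begin{description}
\item[i)] $u^n(t)\to u(t)$ weakly in $L^2(\Omega)$, for every $t<T_*$;
\item[ii)] $u^n\to u$ strongly in $L^2(0,T;L^4(\Omega))$, for every $T<T_*$.
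\end{description}
\end{proposition}
\begin{proof}
{\em Step 1. Weak convergence at each time.} Fix $j$. By \eqref{chain}, $(\varphi^n_j,\dot\varphi^n_j)$ is bounded in $\VV\times\HH$, uniformly in $t$ and $n$. Hence {\bf c)}, \eqref{same} and \eqref{boundL} give, for $n\ge j$,
$$|\dot p^n_j|\le C_j\bigl(1+\|\hat v^n\|_\VV^{3/2}\bigr).$$
So $(p^n_j)_n$ is bounded in $W^{1,4/3}(0,T)$. By Ascoli's theorem and a diagonal extraction, $p^n_j(t)$ has a limit $p_j(t)$ for all $j$ and all $t<T_*$.

Fix $t<T_*$, and let $f$ be a weak cluster point of $(u^n(t))$ in $L^2_\sigma(\Omega)$. Along a further subsequence, $v^n_S(t)$ converges in $\cR$. Since $u^n(t)=v^n_S(t)$ in $S_{q^n(t)}$, we find that $f\in H_{q(t)}$. Next,
$$p^n_j(t)=\frac1n\alpha^n_j(t)+\int_\Omega u^n(t)\cdot\rho_{q^n(t)}\,[e_j(t,q^n(t))]_{q^n(t)} .$$
The first term is $O(n^{-1/2})$ by \eqref{energyn}. In the integral, the factor of $u^n(t)$ converges strongly in $L^2(\Omega)$. Therefore
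\begin{equation}\label{pj}
p_j(t)=\int_\Omega\rho_{q(t)}\,f\cdot[e_j(t,q(t))]_{q(t)}\quad\mbox{for all }j .
\end{equation}
By Lemma \ref{dense}, these relations determine $f\in H_{q(t)}$. So the whole sequence $(u^n(t))$ has a weak limit, which we call $\bar u(t)$. The map $\bar u$ is bounded and measurable.

\medskip
{\em Step 2. Strong convergence.} For $\lambda>0$, let $I_n:=\{t\in[0,T],\ \|\hat v^n(t)\|_\VV\le\lambda\}$. We claim that
\begin{equation}\label{pointwise}
1_{I_n}(t)\,\|u^n(t)-\bar u(t)\|_{L^2(\Omega)}\to0\quad\mbox{for every }t\in[0,T].
\end{equation}
Indeed, fix $t$ and consider the indices $n$ such that $t\in I_n$. By Rellich's theorem, the corresponding $\hat v^n(t)$ form a relatively compact subset of $\HH$. Hence the fields $u^n(t)=[\hat v^n(t)]_{q^n(t)}$ form a relatively compact subset of $L^2(\Omega)$. Together with Step 1, this gives \eqref{pointwise}.

By Chebyshev's inequality, $[0,T]\setminus I_n$ has measure at most $C\lambda^{-2}$. As $\|u^n(t)-\bar u(t)\|_{L^2(\Omega)}$ is uniformly bounded, dominated convergence yields
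$$\limsup_{n\to\infty}\int_0^T\|u^n-\bar u\|^2_{L^2(\Omega)}\le C\lambda^{-2}.$$
We let $\lambda\to\infty$. Thus $u^n\to\bar u$ in $L^2((0,T)\times\Omega)$, and $\bar u=u$ almost everywhere. This proves {\bf i)}. Item {\bf ii)} follows from \eqref{interp} and the bound in $L^2(0,T;L^6(\Omega))$.
\end{proof}

\subsection{Convergence in the momentum equation}

We first check that
\begin{equation}\label{weakA}
A_{q^n}v^n=A_{q^n}\hat v^n\to A_qv\quad\mbox{weakly in }L^2(0,T;\YY).
\end{equation}
For the first two components, this follows from \eqref{weakv} and the convergence of the indicator functions. For the third one, note that $(q^n)^*(\hat v^n_F-v^n_S)$ is bounded in $L^2(0,T;H^1(S_0))$. If $\xi\in\cD((0,T)\times S_0)$, then $q^n_*\xi\to q_*\xi$ uniformly, and so
$$\int_0^T\!\!\int_{S_0}(q^n)^*(\hat v^n_F-v^n_S)\cdot\xi=\int_0^T\!\!\int_\Omega(\hat v^n_F-v^n_S)\cdot q^n_*\xi\ \to\ \int_0^T\!\!\int_{S_0}q^*(u_F-u_S)\cdot\xi .$$
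Hence this sequence converges weakly to $q^*(u_F-u_S)$ in $L^2(0,T;H^1(S_0))$. Its traces on $\pa S_0$ converge weakly as well, and \eqref{weakA} is proved.

\medskip
Now fix $j$, and let $\varphi_j(t):=e_j(t,q(t))$. Then $\varphi^n_j\to\varphi_j$ in $C([0,T];\VV)$. The derivatives $\dot\varphi^n_j$ are bounded in $L^\infty(0,T;\HH)$, so they converge weakly to $\dot\varphi_j$ in $L^2(0,T;\HH)$. By {\bf c)}, for $n\ge j$,
$$p^n_j(T)-m_\id(v_0,\varphi_j(0))=\int_0^T\Lambda_{q^n}(v^n;\varphi^n_j,\dot\varphi^n_j)\,dt .$$
Each of the four terms of $\Lambda$ passes to the limit.
\begin{itemize}
\item Inertia: $u^n\to u$ strongly and $\rho_{q^n}[\dot\varphi^n_j]_{q^n}\to\rho_q[\dot\varphi_j]_q$ weakly in $L^2((0,T)\times\Omega)$.
\item Convection: $u^n\otimes u^n\to u\otimes u$ in $L^1(0,T;L^2(\Omega))$ by Proposition \ref{strong}. The other factor, $1_{F_{q^n}}\na\varphi^n_{j,F}$, is bounded in $L^\infty(0,T;L^2(\Omega))$ and tends to $1_{F_q}\na\varphi_{j,F}$ in $L^2(\Omega)$ at each time.
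\item Dissipation: we combine \eqref{weakA} with $A_{q^n}\varphi^n_j\to A_q\varphi_j$ in $C([0,T];\YY)$.
\item Gravity: $\ell_{q^n}(\varphi^n_j)\to\ell_q(\varphi_j)$ uniformly on $[0,T]$.
\end{itemize}
The limit of $p^n_j(T)$ is given by \eqref{pj}, with $f=u(T)$. We have shown that
\begin{equation}\label{final}
\int_\Omega\rho_{q(T)}\,u(T)\cdot[\varphi(T)]_{q(T)}-m_\id(v_0,\varphi(0))=\int_0^T\Lambda_q(v;\varphi,\dot\varphi)\,dt
\end{equation}
for $\varphi(t)=e(t,q(t))$, whenever $e$ is one of the $e_j$. For any $e\in\cE$, we have $\dot\varphi=\pa_te+\pa_qe\,u_S$ almost everywhere, so that $\|\varphi\|_\VV+\|\dot\varphi\|_\HH\le C\|e\|_\cE$. By \eqref{boundL}, both sides of \eqref{final} are continuous linear forms on $\cE$. Thus \eqref{final} holds for all $e\in\cE$.

By Proposition \ref{test}, it holds in particular for every test function in $\cT_T$. For such a function, $\varphi(T)=0$. We obtain \eqref{short}, that is \eqref{momentum}.

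\subsection{Energy inequality}

Let $t<T_*$. We discard the term $\frac1{2n}|\alpha^n(t)|^2$ in \eqref{energyn}. By Proposition \ref{strong} {\bf i)}, $\sqrt{\rho_{q^n(t)}}\,u^n(t)$ converges weakly to $\sqrt{\rho_{q(t)}}\,u(t)$ in $L^2(\Omega)$. The dissipation is the squared norm of $A_{q^n}v^n$ in $L^2(0,t;\YY)$, and this sequence converges weakly by \eqref{weakA}. The gravity term converges by Proposition \ref{strong} {\bf ii)}. By weak lower semicontinuity of the norms,
$$\frac12\int_\Omega\rho_{q(t)}|u(t)|^2+\int_0^ta_q(v,v)\le\frac12m_\id(v_0,v_0)+\int_0^t\ell_q(v).$$
This is \eqref{energy}, and Theorem \ref{main} is proved.

\begin{thebibliography}{99}

\bibitem{Br}
M.~Bravin.
\newblock On the weak uniqueness of ``viscous incompressible fluid + rigid body'' system with Navier slip-with-friction conditions in a 2D bounded domain.
\newblock arXiv:1803.08765, 2018.

\bibitem{CKS}
A.~\v{C}e\v{s}\'{\i}k, M.~Kampschulte and S.~Schwarzacher.
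\newblock Fluid-structure interactions with Navier- and full-slip boundary conditions.
\newblock arXiv:2603.12030, 2026.

\bibitem{CN}
N.~V. Chemetov and \v{S}.~Ne\v{c}asov\'a.
\newblock The motion of the rigid body in the viscous fluid including collisions. Global solvability result.
\newblock {\em Nonlinear Anal. Real World Appl.}, 34:416--445, 2017. See also arXiv:1706.05529.

\bibitem{DE}
B.~Desjardins and M.~J. Esteban.
\newblock Existence of weak solutions for the motion of rigid bodies in a viscous fluid.
\newblock {\em Arch. Ration. Mech. Anal.}, 146:59--71, 1999.

\bibitem{Fe}
E.~Feireisl.
\newblock On the motion of rigid bodies in a viscous incompressible fluid.
\newblock {\em J. Evol. Equ.}, 3:419--441, 2003.

\bibitem{FLLN}
M.~Feischl, C.~Lasser, C.~Lubich and J.~Nick.
\newblock Regularized dynamical parametric approximation.
\newblock arXiv preprint, 2024.

\bibitem{GH}
D.~G\'erard-Varet and M.~Hillairet.
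\newblock Existence of weak solutions up to collision for viscous fluid-solid systems with slip.
\newblock {\em Comm. Pure Appl. Math.}, 67(12), 2014. arXiv:1207.0469.

\bibitem{GHW}
D.~G\'erard-Varet, M.~Hillairet and C.~Wang.
\newblock The influence of boundary conditions on the contact problem in a 3D Navier-Stokes flow.
\newblock {\em J. Math. Pures Appl.}, 103:1--38, 2015.

\bibitem{GR}
V.~Girault and P.-A. Raviart.
\newblock {\em Finite element methods for Navier-Stokes equations}.
\newblock Springer, Berlin, 1986.

\bibitem{HiTa}
M.~Hillairet and T.~Takahashi.
\newblock Collisions in three-dimensional fluid structure interaction problems.
\newblock {\em SIAM J. Math. Anal.}, 40:2451--2477, 2009.

\bibitem{Ho}
E.~Hopf.
\newblock \"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen.
\newblock {\em Math. Nachr.}, 4:213--231, 1951.

\bibitem{LR}
D.~Lengeler and M.~R\r{u}\v{z}i\v{c}ka.
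\newblock Weak solutions for an incompressible Newtonian fluid interacting with a Koiter type shell.
\newblock {\em Arch. Ration. Mech. Anal.}, 211:205--255, 2014.

\bibitem{MR}
C.~M\^{\i}ndril\u{a} and A.~Roy.
\newblock Existence of weak solutions for incompressible fluid-Koiter shell interactions with Navier slip boundary condition.
\newblock arXiv:2602.20016, 2026.

\bibitem{NRRS}
\v{S}.~Ne\v{c}asov\'a, M.~Ramaswamy, A.~Roy and A.~Schl\"omerkemper.
\newblock Motion of a rigid body in a compressible fluid with Navier-slip boundary condition.
\newblock {\em J. Differential Equations}, 338, 2022. arXiv:2103.08762.

\bibitem{Ni}
J.~A. Nitsche.
\newblock On Korn's second inequality.
\newblock {\em RAIRO Anal. Num\'er.}, 15:237--248, 1981.

\bibitem{PS}
G.~Planas and F.~Sueur.
\newblock On the ``viscous incompressible fluid + rigid body'' system with Navier conditions.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 31:55--80, 2014.

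\bibitem{RT}
J.-M. Rakotoson and R.~Temam.
\newblock An optimal compactness theorem and application to elliptic-parabolic systems.
\newblock {\em Appl. Math. Lett.}, 14:303--306, 2001.

\bibitem{SST}
J.~A. San~Mart\'{\i}n, V.~Starovoitov and M.~Tucsnak.
\newblock Global weak solutions for the two-dimensional motion of several rigid bodies in an incompressible viscous fluid.
\newblock {\em Arch. Ration. Mech. Anal.}, 161:113--147, 2002.

\bibitem{Se}
D.~Serre.
\newblock Chute libre d'un solide dans un fluide visqueux incompressible. Existence.
\newblock {\em Japan J. Appl. Math.}, 4:99--110, 1987.

\bibitem{Te}
R.~Temam.
\newblock {\em Navier-Stokes equations. Theory and numerical analysis}.
\newblock North-Holland, Amsterdam, 1977.

\end{thebibliography}
\end{document}
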